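\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bfseries Off-shell scalar products for the open $XXZ$ chain\\ by removal of one site}
\author{Claude}
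\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Galleas's multiple contour integral for the off-shell scalar product of the $XXZ$ spin chain with diagonal open boundaries. Summing over the spin at the last site expresses the scalar product through those of a shorter chain. Changing the sign of the inhomogeneity at that site gives a second expression for the same quantity. Eliminating one term between the two leaves a recursion, whose solution is the sum of residues of the integral. The argument also gives the normalization.

\medskip
\noindent Keywords: open spin chain, Bethe vectors, scalar product, contour integral
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Bethe's solution of the Heisenberg chain \cite{Bethe} describes eigenvectors by sets of complex parameters subject to algebraic equations. To compute expectation values one also needs the scalar products of these vectors, and it is useful to study them with the equations relaxed. A scalar product is called \textit{on-shell} if at least one of its two sets of parameters solves the Bethe equations, and \textit{off-shell} if both sets are free. For the periodic $XXZ$ chain, Korepin studied the off-shell case in his work on norms \cite{Korepin}, and Slavnov evaluated the on-shell case as a determinant \cite{Slavnov}. Contour integrals for the off-shell case were found in \cite{dGGS,GalleasSCP}.

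The chain with diagonal boundary fields was solved in \cite{Alcaraz}, and Sklyanin constructed its Bethe vectors algebraically \cite{Sklyanin} from Cherednik's reflection equation \cite{Cherednik}. Its on-shell scalar products are again determinants \cite{Wang,Kitanine}; see \cite{GalleasCont,Liashyk,BPS} for later approaches and extensions. The off-shell scalar product was computed by Galleas \cite[Theorem 3]{Galleas} as a multiple contour integral. That theorem is the subject of this paper.

The only earlier proof known to us is the original one, which uses the functional method of \cite{GalleasSCP,GL}. It derives two functional equations from the exchange relations of the reflection algebra. It then determines the polynomial structure, special zeroes and asymptotics of the scalar product, and solves the one-particle case. A recursion is obtained from ten further steps and a uniqueness theorem for the functional equations.

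Here we obtain the recursion by subtracting two linear relations, and none of those ingredients is needed. The last spin of the chain is either up or down. Hence an $n$-particle scalar product on $L$ sites is a combination of scalar products on $L-1$ sites, one with $n$ particles and the others with $n-1$. The scalar product is even in the inhomogeneity of the last site, while the coefficients of this combination are not. So there are two relations, and the $n$-particle term can be eliminated between them. This elimination produces both the $2\times2$ determinants and the denominators $R_i$ of Galleas's integrand.

We have not seen this elimination in the literature, but the tools that prepare it are well known. Splitting a Bethe vector between two parts of a chain goes back to Izergin and Korepin \cite{IK}. We find the coefficients by interpolation in an inhomogeneity, which is the technique of \cite{Korepin,Izergin}. It was adapted to a reflecting end by Tsuchiya \cite{Tsuchiya}, and to the components of open-chain Bethe vectors by Motegi \cite{Motegi}, whose analysis is the closest antecedent of our Lemma \ref{lem:site}. A related expansion of these vectors is \cite[Proposition 3.4]{Kitanine}. The symmetry argument in Lemma \ref{lem:sym} is also standard; compare \cite{Tsuchiya,Kuperberg}. For domain-wall partition functions, Lamers \cite{Lamers} has compared the functional and interpolation methods and reviewed the passage between symmetrized sums and contour integrals.

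Section \ref{sec:model} contains the definitions. The recursion is proved in Section \ref{sec:rec} and the integral formula in Section \ref{sec:sol}. Section \ref{sec:end} contains concluding remarks. Appendix \ref{sec:app} reproves the two textbook facts that we take from \cite{Sklyanin}, so that the only inputs are the Yang-Baxter and reflection equations.

\section{The open chain and its Bethe vectors}
\label{sec:model}

We follow the conventions of \cite{Galleas}, writing $x_j$ and $y_j$ for the variables called $\lambda_j^{\cC}$ and $\lambda_j^{\cB}$ there. The anisotropy $\gamma$, the boundary parameter $h$ and the inhomogeneities $\vec\mu=(\mu_1,\dots,\mu_L)$ are complex.

\paragraph{Weights.} Put $a(u)\coloneqq\sinh(u+\gamma)$, $b(u)\coloneqq\sinh u$ and $c\coloneqq\sinh\gamma$. The addition formulae give
\begin{align}
a(u)b(v)-b(u)a(v)&=c\,b(v-u), \label{T1}\\
a(u)a(v)-b(u)b(v)&=c\,a(u+v). \label{T2}
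\end{align}
Let $e_+,e_-$ be the standard basis of $\mathbb{C}^2$, and let $\sigma^-\coloneqq e_-e_+^t$ and $\sigma^+\coloneqq e_+e_-^t$. The six-vertex $\cR$-matrix, written in blocks with respect to its first tensor factor, and the reflection matrix are
\begin{equation}\label{RK}
\cR(u)\coloneqq\begin{pmatrix}\diag(a(u),b(u))&c\,\sigma^-\\ c\,\sigma^+&\diag(b(u),a(u))\end{pmatrix},
\quad
\cK(u)\coloneqq\begin{pmatrix}b(h+u)&0\\0&b(h-u)\end{pmatrix}.
\end{equation}
The $4\times4$ matrix $\cR$ is symmetric, and $\cR_{12}=\cR_{21}$. The Yang-Baxter and reflection equations \cite{Baxter,Cherednik,Sklyanin} state that
\begin{align}
\cR_{12}(u)\cR_{13}(v)\cR_{23}(v-u)&=\cR_{23}(v-u)\cR_{13}(v)\cR_{12}(u), \label{YBE}\\
\cR_{12}(u-v)\cK_1(u)\cR_{12}(u+v)\cK_2(v)&=\cK_2(v)\cR_{12}(u+v)\cK_1(u)\cR_{12}(u-v). \label{RE}
\end{align}

\paragraph{Double-row operators.} Label an auxiliary copy of $\mathbb{C}^2$ by $0$ and the sites by $1,\dots,L$. Four operators on $(\mathbb{C}^2)^{\otimes L}$ are defined by
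\begin{equation}\label{U}
\begin{split}
\cU(\lambda)&\coloneqq\cR_{0L}(\lambda-\mu_L)\cdots\cR_{01}(\lambda-\mu_1)\,\cK_0(\lambda)\,\cR_{01}(\lambda+\mu_1)\cdots\cR_{0L}(\lambda+\mu_L)\\
&\eqqcolon\begin{pmatrix}\cA(\lambda)&\cB(\lambda)\\ \cC(\lambda)&\cD(\lambda)\end{pmatrix}.
\end{split}
\end{equation}
We allow $L=0$, in which case $\cU=\cK$. All factors in \eqref{U} are symmetric matrices, so transposition only reverses their order. Thus $\cU(\lambda;\vec\mu)^t=\cU(\lambda;-\vec\mu)$, and in particular
\begin{equation}\label{transp}
\cC(\lambda;\vec\mu)=\cB(\lambda;-\vec\mu)^t .
\end{equation}

\paragraph{Two standard facts.} We use the following results of \cite{Sklyanin}, which are also proved in Appendix \ref{sec:app}. First, the operators $\cB(\lambda)$ commute with one another. By \eqref{transp}, so do the operators $\cC(\lambda)$. Second, the vector $\ket0\coloneqq e_+^{\otimes L}$ satisfies
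\begin{equation}\label{vac}
\cA(\lambda)\ket0=\alpha(\lambda)\ket0,\qquad
\cD(\lambda)\ket0=\frac{c\,\alpha(\lambda)-b(2\lambda)\delta(\lambda)}{a(2\lambda)}\ket0,
\end{equation}
where
\begin{equation}\label{ad}
\begin{split}
\alpha(\lambda)&\coloneqq b(h+\lambda)\prod_{k=1}^L a(\lambda-\mu_k)a(\lambda+\mu_k),\\
\delta(\lambda)&\coloneqq a(\lambda-h)\prod_{k=1}^L b(\lambda-\mu_k)b(\lambda+\mu_k).
\end{split}
\end{equation}

\paragraph{Scalar product.} Let $\bra0$ be the transpose of $\ket0$. For $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ put
\begin{equation}\label{scp}
\bra X\coloneqq\bra0\prod_{x\in X}\cC(x),\qquad
\ket Y\coloneqq\prod_{y\in Y}\cB(y)\ket0,\qquad
\cS_n(X|Y)\coloneqq\langle X|Y\rangle .
\end{equation}
No Bethe equations are imposed. The function $\cS_n$ is entire in all variables and parameters, and $\cS_0=1$.

For a finite set $Z$ and a function $g$ of one variable we write $Z_z\coloneqq Z\setminus\{z\}$ and $g(Z)\coloneqq\prod_{z\in Z}g(z)$. The points of $X$ and $Y$ are taken to be generic until the last step of the proof of Theorem \ref{thm:main}.

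\section{Reflection symmetry and recursion}
\label{sec:rec}

In this section we express $\cS_n$ through the scalar product of $n-1$ particles on $L-1$ sites. We begin with the symmetry that makes this possible.

\begin{lemma}[Signed permutations]\label{lem:sym}
The scalar product $\cS_n$ is symmetric in $\mu_1,\dots,\mu_L$ and even in each of them.
\end{lemma}

\begin{proof}
Suppose that an operator $M$ on the chain satisfies $\cU(\lambda;\vec\mu)M=M\,\cU(\lambda;\vec\nu)$ for all $\lambda$, and that $M\ket0=m\ket0$ and $\bra0M=m\bra0$ with $m\neq0$. Moving $M$ through the product \eqref{scp} shows that $\vec\mu$ and $\vec\nu$ give the same scalar product.

To change the sign of $\mu_1$, take $M=\cK_1(\mu_1)$ and $m=b(h+\mu_1)$. The required relation follows from \eqref{RE} in the spaces $0,1$ with $(u,v)=(\lambda,\mu_1)$.

To exchange $\mu_j$ and $\mu_{j+1}$, take $M=\cR_{j,j+1}(\mu_{j+1}-\mu_j)\Pi$, where $\Pi$ swaps the two sites, and $m=a(\mu_{j+1}-\mu_j)$. For $v-u=\mu_{j+1}-\mu_j$ and $\{k,l\}=\{j,j+1\}$, equation \eqref{YBE} gives $\cR_{0k}(u)\cR_{0l}(v)M=M\cR_{0k}(v)\cR_{0l}(u)$. Apply this on each side of $\cK_0$ in \eqref{U}.

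In both cases the values of $\vec\mu$ with $m=0$ follow by continuity.
\end{proof}

\subsection{Removing the last site}

By Lemma \ref{lem:sym} we may compute $\cS_n$ on the chain with inhomogeneities $(\mu_2,\dots,\mu_L,\mu)$, where $\mu$ is either $\mu_1$ or $-\mu_1$. We work on this chain for the rest of the section, and for now let $\mu$ be arbitrary. A prime refers to the chain of length $L-1$ with inhomogeneities $(\mu_2,\dots,\mu_L)$, so primed objects do not depend on $\mu$. Put
\begin{equation}
p_\mu(z)\coloneqq a(z-\mu)b(z+\mu),\qquad \kappa(z)\coloneqq\frac{b(2z)}{a(2z)} .
\end{equation}

We multiply out $\cU(\lambda)=\cR_{0L}(\lambda-\mu)\,\cU'(\lambda)\,\cR_{0L}(\lambda+\mu)$ using \eqref{RK} and $(\sigma^-)^2=0$. In the basis $e_+,e_-$ of the last site, the operator $\cB$ is triangular:
\begin{equation}\label{tri}
\cB(\lambda)=\begin{pmatrix}p_\mu(\lambda)\cB'(\lambda)&0\\ \cE(\lambda)&p_{-\mu}(\lambda)\cB'(\lambda)\end{pmatrix},
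\end{equation}
where $\cE(\lambda)\coloneqq c\,b(\lambda-\mu)\cA'(\lambda)+c\,b(\lambda+\mu)\cD'(\lambda)$. From \eqref{vac}, and \eqref{T1} with $(u,v)=(\lambda-\mu,2\lambda)$, we get
\begin{equation}\label{E0}
\cE(\lambda)\ket0'=c\,\kappa(\lambda)\bigl[a(\lambda-\mu)\alpha'(\lambda)-b(\lambda+\mu)\delta'(\lambda)\bigr]\ket0' .
\end{equation}

The next lemma involves a many-particle version of this bracket. For $z\in Z$ define
\begin{equation}\label{phi}
\phi_\mu(z)\coloneqq a(z-\mu)P(z)-b(z+\mu)Q(z),
\end{equation}
with the $\mu$-independent coefficients
\begin{equation}\label{PQ}
\begin{split}
P(z)&\coloneqq\alpha'(z)\,\frac{p_{z}(Z_z)}{p_{-z}(Z_z)}
=\alpha'(z)\prod_{t\in Z_z}\frac{a(t-z)\,b(t+z)}{b(t-z)\,a(t+z)},\\
Q(z)&\coloneqq\delta'(z)\,\frac{p_{-z-\gamma}(Z_z)}{p_{z+\gamma}(Z_z)}
=\delta'(z)\prod_{t\in Z_z}\frac{a(z-t)\,a(z+t+\gamma)}{b(z-t)\,b(z+t+\gamma)} .
\end{split}
\end{equation}
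Here $Z$ is whichever of the sets $X$ and $Y$ contains $z$.

\begin{lemma}[Last-site expansion]\label{lem:site}
For $n\geq1$ and every $\mu$,
\begin{equation}\label{ket}
\ket Y=p_\mu(Y)\,\ket Y'\otimes e_+
+c\sum_{y\in Y}\kappa(y)\,\phi_\mu(y)\,p_\mu(Y_y)\,\ket{Y_y}'\otimes e_- .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tri} the $e_+$ component is as stated, and the $e_-$ component is
\begin{equation}\label{down}
\sum_{k=1}^n\Bigl[\prod_{j<k}p_{-\mu}(y_j)\cB'(y_j)\Bigr]\,\cE(y_k)\,\Bigl[\prod_{j>k}p_\mu(y_j)\cB'(y_j)\Bigr]\ket0' .
\end{equation}
Both \eqref{down} and the sum in \eqref{ket} are linear combinations of products of $2n-1$ factors $\sinh(\mathrm{const}\pm\mu)$, with vector coefficients independent of $\mu$. After multiplication by $e^{(2n-1)\mu}$ they are polynomials in $e^{2\mu}$ of degree at most $2n-1$. It is therefore enough to compare them at the $2n$ points $\mu=-y$ and $\mu=y+\gamma$, $y\in Y$. For generic $Y$ these give distinct values of $e^{2\mu}$.

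At such a point $p_\mu(y)=0$, so only the term labelled by $y$ survives in the sum in \eqref{ket}. Since the operators $\cB$ commute, we may number $Y$ so that $y=y_n$. Then only $k=n$ survives in \eqref{down}. By \eqref{E0}, it remains to check that
\begin{equation*}
\bigl[a(y-\mu)\alpha'(y)-b(y+\mu)\delta'(y)\bigr]\,p_{-\mu}(Y_y)
=\bigl[a(y-\mu)P(y)-b(y+\mu)Q(y)\bigr]\,p_\mu(Y_y).
\end{equation*}
At $\mu=-y$ we have $b(y+\mu)=0$, and the equality holds by the definition of $P$. At $\mu=y+\gamma$ we have $a(y-\mu)=0$, and it holds by the definition of $Q$.
\end{proof}

Now apply the lemma to $X$ with all inhomogeneities negated. This leaves $\alpha'$ and $\delta'$ unchanged, and hence also $P$ and $Q$. Transposing and using \eqref{transp}, we find
\begin{equation}\label{bra}
\bra X=p_{-\mu}(X)\,\bra X'\otimes e_+^t
+c\sum_{x\in X}\kappa(x)\,\phi_{-\mu}(x)\,p_{-\mu}(X_x)\,\bra{X_x}'\otimes e_-^t .
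\end{equation}
The pairing of \eqref{bra} with \eqref{ket} is
\begin{equation}\label{pair}
\begin{split}
\cS_n(X|Y)={}&p_{-\mu}(X)\,p_\mu(Y)\,\cS_n'(X|Y)\\
&+c^2\sum_{x\in X}\sum_{y\in Y}\kappa(x)\kappa(y)\,\phi_{-\mu}(x)\phi_\mu(y)\,p_{-\mu}(X_x)p_\mu(Y_y)\,\cS_{n-1}'(X_x|Y_y).
\end{split}
\end{equation}

\subsection{Elimination}

From now on $\mu=\mu_1$. Define
\begin{equation}\label{psi}
\begin{split}
f(z)&\coloneqq\frac{p_\mu(z)}{p_{-\mu}(z)}=\frac{a(z-\mu)\,b(z+\mu)}{b(z-\mu)\,a(z+\mu)},\\
\psi(z)&\coloneqq\frac{a(z-\mu)a(z+\mu)}{b(z-\mu)}\,P(z)-\frac{b(z-\mu)b(z+\mu)}{a(z+\mu)}\,Q(z),\\
W_{xy}&\coloneqq c^2\,\kappa(x)\kappa(y)\,p_\mu(X_x)p_\mu(Y_y)\,\cS'_{n-1}(X_x|Y_y).
\end{split}
\end{equation}

\begin{proposition}[Recursion]\label{prop:rec}
If $a(2\mu)\neq0$, then
\begin{equation}\label{rec}
\bigl[f(X)-f(Y)\bigr]\,\cS_n(X|Y)=\kappa(\mu)\sum_{x\in X}\sum_{y\in Y}W_{xy}\,
\det\begin{pmatrix}\psi(x)&\psi(y)\\ \phi_\mu(x)&\phi_\mu(y)\end{pmatrix}.
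\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sym}, the left side of \eqref{pair} is unchanged under $\mu\mapsto-\mu$. Multiply \eqref{pair} by $f(X)$, and its image under $\mu\mapsto-\mu$ by $f(Y)$. Since $f\,p_{-\mu}=p_\mu$, we obtain
\begin{equation}\label{two}
\begin{split}
f(X)\,\cS_n(X|Y)&=p_\mu(X)p_\mu(Y)\,\cS'_n(X|Y)+\sum_{x,y}W_{xy}\,f(x)\phi_{-\mu}(x)\,\phi_\mu(y),\\
f(Y)\,\cS_n(X|Y)&=p_\mu(X)p_\mu(Y)\,\cS'_n(X|Y)+\sum_{x,y}W_{xy}\,f(y)\phi_{-\mu}(y)\,\phi_\mu(x).
\end{split}
\end{equation}
On subtracting, $\cS'_n$ cancels. The coefficient of $W_{xy}$ becomes the determinant with rows $f\phi_{-\mu}$ and $\phi_\mu$, evaluated at $x$ and $y$. So \eqref{rec} follows by a row operation from
\begin{equation}\label{row}
a(2\mu)\,f(z)\,\phi_{-\mu}(z)=b(2\mu)\,\psi(z)+c\,\phi_\mu(z).
\end{equation}
To verify \eqref{row}, compare the coefficients of $\frac{a(z-\mu)}{b(z-\mu)}P(z)$ and of $-\frac{b(z+\mu)}{a(z+\mu)}Q(z)$. The two conditions are
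\begin{align*}
a(2\mu)\,b(z+\mu)&=b(2\mu)\,a(z+\mu)+c\,b(z-\mu),\\
a(2\mu)\,a(z-\mu)&=b(2\mu)\,b(z-\mu)+c\,a(z+\mu).
\end{align*}
These are \eqref{T1} at $(u,v)=(2\mu,z+\mu)$ and \eqref{T2} at $(u,v)=(2\mu,z-\mu)$.
\end{proof}

\begin{remark}
Equation \eqref{rec} corresponds to the relation in Step 7 of the proof in \cite{Galleas}. That relation contains an auxiliary function, which is later identified with a multiple of $\cS'_{n-1}$ through the uniqueness theorem. In \eqref{rec} the shorter scalar product appears directly, with its constant.
\end{remark}

\section{The integral formula for $\cS_n$}
\label{sec:sol}

We now write down Galleas's integrand. Let $1\leq n\leq L$, and assume that $c\,a(2\mu_i)\,b(2\mu_i)\neq0$ for $1\leq i\leq n$. This excludes only the values for which a denominator below vanishes identically.

\paragraph{Integrand.} The integration variables are $w=(w_1,\dots,w_n)$ and $\bar w=(\bar w_1,\dots,\bar w_n)$. For $s\in\{w,\bar w\}$ and $1\leq i\leq n$ put
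\begin{equation}
\begin{split}
\mathsf A_i(s)&\coloneqq b(h+s_i)\prod_{k=i}^L a(s_i-\mu_k)a(s_i+\mu_k)\prod_{j=i+1}^n\frac{a(s_j-s_i)\,b(s_j+s_i)}{b(s_j-s_i)\,a(s_j+s_i)},\\
\mathsf D_i(s)&\coloneqq a(s_i-h)\prod_{k=i}^L b(s_i-\mu_k)b(s_i+\mu_k)\prod_{j=i+1}^n\frac{a(s_i-s_j)\,a(s_i+s_j+\gamma)}{b(s_i-s_j)\,b(s_i+s_j+\gamma)} .
\end{split}
\end{equation}
Let $\Phi^{(i)}$ be the $2\times2$ matrix with entries
\begin{equation}\label{Phi}
\Phi^{(i)}_{1m}\coloneqq\frac{\mathsf A_i(s)}{b(s_i-\mu_i)}-\frac{\mathsf D_i(s)}{a(s_i+\mu_i)},\qquad
\Phi^{(i)}_{2m}\coloneqq\frac{\mathsf A_i(s)}{a(s_i+\mu_i)}-\frac{\mathsf D_i(s)}{b(s_i-\mu_i)},
\end{equation}
where $s=w$ for $m=1$ and $s=\bar w$ for $m=2$. Finally, set
\begin{align}
R_i&\coloneqq\prod_{k=i}^n\frac{a(w_k-\mu_i)\,b(w_k+\mu_i)}{b(w_k-\mu_i)\,a(w_k+\mu_i)}
-\prod_{k=i}^n\frac{a(\bar w_k-\mu_i)\,b(\bar w_k+\mu_i)}{b(\bar w_k-\mu_i)\,a(\bar w_k+\mu_i)},\\
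G_i&\coloneqq c^2\,\frac{b(2\mu_i)}{a(2\mu_i)}\,\frac{b(2w_i)}{a(2w_i)}\,\frac{b(2\bar w_i)}{a(2\bar w_i)}\,\frac{\det\Phi^{(i)}}{R_i}\nonumber\\
&\qquad\times\prod_{j=i+1}^n a(w_j-\mu_i)\,b(w_j+\mu_i)\,a(\bar w_j-\mu_i)\,b(\bar w_j+\mu_i),\\
H(w|\bar w)&\coloneqq\Delta^2\,G_1\cdots G_n,\qquad
\Delta\coloneqq\prod_{1\leq i<j\leq n}b(w_j-w_i)\,b(\bar w_j-\bar w_i).
\end{align}

\paragraph{Contours.} As in \cite{Galleas}, the contours surround the points of $X$, respectively $Y$, and no other singularity. Precisely, $w_i$ runs over the positively oriented boundary of a compact region $\Omega_i$, possibly disconnected. This region has all $x_j$ in its interior and contains no point $x_j+\ii\pi k$ with $k\in\mathbb{Z}\setminus\{0\}$. The same holds for $\bar w_i$, with a region $\bar\Omega_i$ and the points $y_j$. The function $H$ is required to be holomorphic near $\prod_i\Omega_i\times\prod_i\bar\Omega_i$. Step 2 below shows that unions of small discs meet these conditions for generic $X$ and $Y$.

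\begin{theorem}[Galleas]\label{thm:main}
For any $X$, $Y$ and any such contours,
\begin{equation}\label{main}
\cS_n(X|Y)=\oint\cdots\oint\frac{H(w|\bar w)}{\prod_{i,j=1}^n b(w_i-x_j)\,b(\bar w_i-y_j)}\,
\prod_{k=1}^n\frac{\dd w_k}{2\pi\ii}\,\frac{\dd\bar w_k}{2\pi\ii} .
\end{equation}
\end{theorem}

\begin{proof}
We first take $X$ and $Y$ generic and show that both sides equal the same finite sum. By \eqref{T1},
\begin{equation}\label{fnc}
\frac{p_{\mu_i}(z)}{p_{-\mu_i}(z)}=1+\frac{c\,b(2\mu_i)}{p_{-\mu_i}(z)},
\end{equation}
which is not constant in $z$. Hence, for generic $X$ and $Y$, no $R_i$ vanishes at a point $(w,\bar w)\in X^n\times Y^n$.

\medskip
\noindent\textit{Step 1: iteration.} Let $w$ be an ordering of $X$ and $\bar w$ an ordering of $Y$. By \eqref{PQ},
\begin{equation*}
\mathsf A_1(s)=a(s_1-\mu_1)a(s_1+\mu_1)P(s_1),\qquad
\mathsf D_1(s)=b(s_1-\mu_1)b(s_1+\mu_1)Q(s_1).
\end{equation*}
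So $\Phi^{(1)}$ is the matrix in \eqref{rec} at $(x,y)=(w_1,\bar w_1)$, and $R_1=f(X)-f(Y)$. The factor $G_1$ does not depend on the order of the remaining variables, and \eqref{rec} reads
\begin{equation*}
\cS_n(X|Y)=\sum_{w_1\in X}\sum_{\bar w_1\in Y}G_1\;\cS'_{n-1}(X_{w_1}|Y_{\bar w_1}).
\end{equation*}
The factors $G_2,\dots,G_n$ are exactly those defined for $n-1$ particles on the chain $(\mu_2,\dots,\mu_L)$. Induction from $\cS_0=1$ therefore gives
\begin{equation}\label{sum}
\cS_n(X|Y)=\sum_{w,\bar w}G_1\cdots G_n ,
\end{equation}
where the sum is over all orderings $w$ of $X$ and $\bar w$ of $Y$.

\medskip
\noindent\textit{Step 2: residues.} For $i<j$, the denominator $\pm b(w_j-w_i)$ occurs in $G_1\cdots G_n$ only in the first column of $\Phi^{(i)}$, and only to the first power. The same is true of $\pm b(\bar w_j-\bar w_i)$ and the second column. All other denominators are nonzero on $X^n\times Y^n$. Thus $\Delta\,G_1\cdots G_n$ is holomorphic near this finite set. It follows that $H$ is holomorphic there too, and vanishes wherever $\Delta$ does.

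The residue theorem, applied in each variable, turns the right side of \eqref{main} into
\begin{equation*}
\sum_{w\in X^n}\sum_{\bar w\in Y^n}
\frac{H(w|\bar w)}{\prod_{i=1}^n\Bigl[\prod_{x\in X_{w_i}}b(w_i-x)\prod_{y\in Y_{\bar w_i}}b(\bar w_i-y)\Bigr]} .
\end{equation*}
If $w$ or $\bar w$ has a repeated entry, then $\Delta=0$ and the term vanishes. Otherwise $w$ and $\bar w$ are orderings of $X$ and $Y$, and the denominator is $\prod_{i\neq j}b(w_i-w_j)b(\bar w_i-\bar w_j)=\Delta^2$. What remains is the sum \eqref{sum}.

\medskip
\noindent\textit{Step 3: arbitrary points.} The function $H$ does not involve $X$ or $Y$. So fixed contours continue to satisfy our conditions when the $x_j$ and $y_j$ are moved slightly, and both sides of \eqref{main} are continuous in these points. The identity therefore extends from generic $X$ and $Y$ to all cases in the statement, including those with repeated points.
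\end{proof}

\begin{remark}[Homogeneous limit]
Both $b(2\mu_i)$ and $R_i$ vanish at $\mu_i=0$. By \eqref{fnc},
\begin{equation}
\lim_{\mu_i\to0}\frac{c^2\,b(2\mu_i)}{a(2\mu_i)\,R_i}
=\left[\sum_{k=i}^n\left(\frac1{a(w_k)b(w_k)}-\frac1{a(\bar w_k)b(\bar w_k)}\right)\right]^{-1}.
\end{equation}
For generic $X$ and $Y$ the convergence is uniform near $X^n\times Y^n$. With small circles as contours, the formula for the homogeneous chain follows by making this replacement in each $G_i$ and setting all $\mu_k=0$ in the other factors.
\end{remark}

\section{Concluding remarks}
\label{sec:end}

The proof accounts for each factor in \eqref{main}. The factor $G_i$ records the removal of the site with inhomogeneity $\mu_i$. Its denominator $R_i$ and its determinant $\det\Phi^{(i)}$ come from solving the two linear equations \eqref{two}, which are exchanged by $\mu_i\mapsto-\mu_i$. The factor $\Delta^2$ converts the sum over orderings into an integral.

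The functional equations of \cite{Galleas} have uses beyond this formula, such as the determinant representations of on-shell scalar products in \cite{GalleasCont}. Our argument concerns only the off-shell formula. It relies on the diagonal form of $\cK$, through the vacuum eigenvalues and Lemma \ref{lem:sym}, and we make no claim about non-diagonal boundaries.

\appendix

\section{Commutativity and vacuum eigenvalues}
\label{sec:app}

We recall the proofs of the two facts quoted from \cite{Sklyanin}. Both go by induction on $L$. Here a prime refers to the first $L-1$ sites, and $\mu=\mu_L$.

\paragraph{Commutativity.} Let $1$ and $2$ now label two auxiliary spaces, with spectral parameters $\lambda_1$ and $\lambda_2$. Put $\cR^\pm=\cR_{12}(\lambda_1\pm\lambda_2)$, and let $T_k^\pm$ be $\cR(\lambda_k\pm\mu)$ acting on the auxiliary space $k$ and the last site. Equation \eqref{YBE} gives
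\begin{equation*}
\cR^-T_1^\pm T_2^\pm=T_2^\pm T_1^\pm\cR^-,\qquad
T_1^\pm\cR^+T_2^\mp=T_2^\mp\cR^+T_1^\pm .
\end{equation*}
Since $\cU_k=T_k^-\cU_k'T_k^+$, it follows that
\begin{equation*}
\cR^-\cU_1\cR^+\cU_2-\cU_2\cR^+\cU_1\cR^-
=T_2^-T_1^-\bigl(\cR^-\cU'_1\cR^+\cU'_2-\cU'_2\cR^+\cU'_1\cR^-\bigr)T_1^+T_2^+ .
\end{equation*}
The left side vanishes for $L=0$ by \eqref{RE}, and hence for all $L$. Its entry in row $(+,+)$ and column $(-,-)$ of the auxiliary spaces is $a(\lambda_1-\lambda_2)\,b(\lambda_1+\lambda_2)\,[\cB(\lambda_1),\cB(\lambda_2)]$. So the commutator vanishes for generic arguments, and for all arguments by continuity.

\paragraph{Vacuum eigenvalues.} The operators $\cA$ and $\cD$ preserve the number of factors $e_-$, so $\ket0$ is an eigenvector of both. By \eqref{RK}, their $(+,+)$ blocks with respect to the last site are
\begin{equation*}
\cA_{++}=a(\lambda-\mu)a(\lambda+\mu)\,\cA',\qquad
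\cD_{++}=c^2\cA'+b(\lambda-\mu)b(\lambda+\mu)\,\cD' .
\end{equation*}
For $\mathcal N\coloneqq c\,\cA-a(2\lambda)\cD$, identity \eqref{T2} then gives $\mathcal N_{++}=b(\lambda-\mu)b(\lambda+\mu)\,\mathcal N'$. For $L=0$ we have $\cA=b(h+\lambda)$, and \eqref{T1} with $(u,v)=(\lambda-h,2\lambda)$ gives $\mathcal N=b(2\lambda)a(\lambda-h)$. Hence $\cA\ket0=\alpha(\lambda)\ket0$ and $\mathcal N\ket0=b(2\lambda)\delta(\lambda)\ket0$ for all $L$, which is \eqref{vac}.

\end{document}
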